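\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\pos}{[0,\infty)}
\newcommand{\tot}{\tfrac12}
\newcommand{\tH}{\tilde{H}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\tol}[1]{\stackrel{#1}{\longrightarrow}}

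\begin{document}

\title[A short proof of convergence to Feller random measures]{A short proof of
the convergence of nonhomogeneous Hawkes processes to Feller random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pace and \v{Z}itkovi\'c on scaling
limits of nearly unstable Hawkes processes with generation-dependent
excitation. The moment-generating functionals of the clusters satisfy a
recursion over generations. We observe that this recursion is nonexpansive,
and that the limiting Riccati equation supplies an explicit approximate
solution to it. A telescoping sum then gives locally uniform convergence, with
an explicit error bound, for the full class of test functions in the theorem.
\end{abstract}

\keywords{Hawkes processes, nearly unstable regime, Feller random measures,
convolutional Riccati equation, perturbed test functions}
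\subjclass[2020]{60F17, 60G55, 60G57, 45D05}

\maketitle

\section{Introduction}

A Hawkes process \cite{Haw71} is a point process in which every point raises
the rate of later arrivals. By \cite{HO74}, it can be viewed as the record of
birth times in a branching population with immigration. When the mean number
of children approaches $1$, the families become large, and the rescaled
process has non-Gaussian limits. This paper is about the proof of a general
limit theorem of that kind.

\subsection{Nearly unstable Hawkes processes - earlier work}
The nearly unstable regime was first studied by Jaisson and Rosenbaum. They
obtained the integrated Feller diffusion as the limit for light-tailed kernels
\cite{JR15}, and its fractional counterpart for heavy-tailed ones \cite{JR16}.
El Euch and Rosenbaum \cite{ER19} passed to the limit in the equation
satisfied by the characteristic function of a cluster, and arrived at a
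fractional Riccati equation.

Two general theorems followed. Xu \cite{Xu24} treats multivariate processes
by martingale and duality methods, and proves along the way that the solutions
of the associated nonlinear Volterra equations converge uniformly (see also
\cite{HX24}). Pace and \v{Z}itkovi\'c \cite{PZ24} treat univariate processes
whose kernels are arbitrary measures and may change from one generation to the
next. They call the limits \emph{Feller random measures}. More recently,
\v{Z}itkovi\'c \cite{Zit26} constructed these limits directly, as occupation
measures of superprocesses, and Gao, Wang and Zhu \cite{GWZ26} obtained limits
of space-time Hawkes processes through weighted resolvent estimates for the
cluster equation.

In \cite{Xu24, HX24, GWZ26} all generations share one kernel, so there is one
nonlinear equation to analyze. In \cite{PZ24} there is an infinite system of
them, and the hypothesis controls only long convolution products of the
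kernels. To our knowledge, the original proof is the only earlier one that
covers this case. It proceeds by compactness. Moment asymptotics for the
cluster size, derived from Lambert's function and Fa\`a di Bruno's formula,
give bounds on the total variation of the solutions. These yield asymptotic
equicontinuity in the generation variable, with values in $L^1$. The
Arzel\`a--Ascoli theorem then produces limit points, which are identified by a
uniqueness result for an equation in two variables. The Riccati equation
itself is handled by an Adomian series and a comparison principle.

\subsection{Our contribution}
We prove the main theorem of \cite{PZ24}, in full, with none of these steps.
Let $a=1-\eps$ be the mean number of children, and let $a\pi^m$ be the kernel
that produces generation $m$. For a test function $|f|\le 1/2$, the rescaled
moment-generating functionals $u^m$ of the clusters satisfy
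\[
u^m=\Phi\big(\eps f+a\,u^{m+1}*\pi^{m+1}\big),
\quad\text{where } \Phi(z)=(e^{\eps z}-1)/\eps .
\]
The task is to show that $u^0$ is close to the solution $h$ of the Riccati
equation $h=(f+\tot h^2)*\rho$. Two observations suffice.

The first is that \emph{the recursion does not amplify errors}. On the
relevant range, the slope of $\Phi$ is at most $e^{\eps+\eps^2/2}\le 1/a$, and
this cancels the factor $a$ exactly.

The second is that \emph{the recursion has an explicit approximate solution},
namely $g^m=(f+\tot h^2)*\rho^m$, where $\rho^m$ is the normalized mean
measure of a cluster started in generation $m$. By Taylor's formula, its error
in one step is at most $\eps|g^m-h|+\eps^2$.

Adding up the errors reduces the nonlinear problem to the convergence of the
mean measures $\rho^m$ to $\rho$, which is a direct computation with Laplace
transforms.

Several ingredients are borrowed. The recursion goes back to \cite{HO74}. Its
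nonhomogeneous form, the a priori bound $1/a$, the measures $\rho^m$ and the
outline of the closing tightness argument all appear in \cite{PZ24}; we prove
here whatever we need about them. Deducing convergence from stability and
consistency is a classical principle of numerical analysis \cite{LR56}, and
replacing $h$ by $g^m$ is an instance of the perturbed test function method
\cite{Kur73, Eva89}. The weighted norm used for the Riccati equation is
Bielecki's \cite{Bie56}. Our contribution is the estimate in Proposition
\ref{pro:key}, which combines the two observations above.

\subsection{Organization of the paper}
Section \ref{sec:main} describes the model, states the theorem and comments on
what else the proof gives. The proof is in Appendix \ref{sec:app}. Its first
three subsections contain elementary facts about the mean measures, the
Riccati equation and the clusters, and the fourth contains the main estimate
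and the conclusion.

\subsection{Notation and conventions}
Functions are real-valued and Borel, and measures are positive and finite on
bounded sets. Both are defined on $\pos$. We write $C_0$ for the set of
continuous functions $g$ with $g(0)=0$, and we put
\[
\|g\|_T=\sup_{t\le T}|g(t)|,\qquad
(g*\kappa)(t)=\int_{[0,t]}g(t-s)\,\kappa(ds),\qquad
\hat\kappa(\ld)=\int e^{-\ld t}\,\kappa(dt).
\]
The symbols $\tol{v}$ and $\tol{w}$ denote vague and weak convergence, tested
against compactly supported and bounded continuous functions, respectively.
For random measures, $\Rightarrow$ denotes convergence in distribution with
respect to the vague topology.

Besides Banach's fixed point theorem and basic analysis and probability, we
use three textbook facts.
\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item\label{F1} Let $P$ be a Poisson process with finite intensity measure
$\kappa$. Suppose that, given $P$, its points carry independent nonnegative
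weights, and that the weight of a point at $s$ has mean $w(s)$, with $w$
bounded. Then the product of all the weights has mean
$\exp\int(w-1)\,d\kappa$. (Condition on the number of points.)
\item\label{F2} If $\kappa_n$ are probability measures and $\hat\kappa_n\to L$
pointwise on $(0,\infty)$, with $L(0+)=1$, then $L=\hat\kappa$ for a
probability measure $\kappa$, and $\kappa_n\tol{w}\kappa$
\cite[Section XIII.1]{Fel71}.
\item\label{F3} If random measures $\xi_n$ satisfy
$\sup_n\E\,\xi_n[0,t]<\infty$ for every $t$, then every subsequence has a
further subsequence that converges in distribution to a locally finite random
measure. The law of a random measure $\xi$ is determined by the laws of the
variables $\int\varphi\,d\xi$, with $\varphi\ge0$ continuous and compactly
supported \cite[Theorems 4.10 and 4.11]{Kal17}.
\end{enumerate}

\section{The convergence theorem for nonhomogeneous Hawkes processes}
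\label{sec:main}

\subsection{Hawkes processes}
Let $a\in(0,1)$, and let $\pi^1,\pi^2,\dots$ be probability measures on
$(0,\infty)$. Consider a population whose generation $0$ is a single
individual born at time $0$. Each individual of generation $m$, independently
of the others, has children at ages that form a Poisson process with intensity
$a\pi^{m+1}$. The counting measure $\tH$ of all birth times, with
multiplicities, is the \emph{single-progenitor Hawkes process}, or
\emph{cluster}, with parameters $(a,\{\pi^m\}_{m\in\N})$.

Given also a measure $\mu$, let immigrants arrive according to a Poisson
process with intensity $\mu$, and attach to each an independent copy of $\tH$,
shifted by its arrival time. The sum of these copies is the \emph{Hawkes
process} with parameters $(a,\{\pi^m\}_{m\in\N},\mu)$.

\subsection{The convergence theorem}
For each $n\in\N$, let $H_n$ be a Hawkes process with parameters
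$(a_n,\{\pi^m_n\}_{m\in\N},\mu_n)$. For $\tau\ge0$ and integers
$0\le m\le k$, set
\[
\eps_n=1-a_n,\qquad m_n(\tau)=\lceil\tau/\eps_n\rceil,\qquad
\pi_n^{(m,k]}=\pi_n^{m+1}*\dots*\pi_n^{k},
\]
with $\pi_n^{(m,m]}=\delta_0$, and define the probability measures
\begin{equation}\label{equ:rho}
\rho^m_n=\eps_n\sum_{k\ge m}a_n^{k-m}\,\pi_n^{(m,k]}
\qquad\text{and}\qquad \rho_n=\rho^0_n .
\end{equation}

\begin{assumptionA}
For some infinitely divisible law $\nu$ on $\pos$ with $\nu(\{0\})=0$, and for
every $\tau>0$, we have $\pi_n^{(0,m_n(\tau)]}\tol{w}\nu^\tau$. Here
$\nu^\tau$ is the law with Laplace transform $(\hnu)^\tau$.
\end{assumptionA}

\begin{theorem}[{Pace and \v{Z}itkovi\'c \cite[Theorem 2.2]{PZ24}}]
\label{thm:main}
Suppose that $a_n\to1$, that Assumption A holds, and that
$\eps_n\mu_n\tol{v}\mu$ for a locally finite measure $\mu$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
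\item\label{ite:rho} $\rho_n\tol{w}\rho$, where $\rho$ is the probability
measure with $\hrho=(1-\log\hnu)^{-1}$.
\item\label{ite:ric} For every $f\in C_0$ with $|f|\le1/2$, the equation
\begin{equation}\label{equ:ric}
h=(f+\tot h^2)*\rho
\end{equation}
has exactly one locally bounded solution $h[f]$.
\item\label{ite:conv} $\eps_n^2H_n\Rightarrow\xi$ for a locally finite random
measure $\xi$, whose law is characterized by
\begin{equation}\label{equ:char}
\E\big[e^{(f*\xi)(t)}\big]=e^{(h[f]*\mu)(t)}
\quad\text{for all $t\ge0$ and all $f\in C_0$ with $|f|\le1/2$.}
\end{equation}
\end{enumerate}
\end{theorem}

The hypotheses in \cite{PZ24} also list a second form of Assumption A, in
terms of L\'evy characteristics. We make no use of it.

\subsection{The scope of the proof}
The argument gives a little more than the theorem states.

\begin{remark}
Proposition \ref{pro:conv} shows that the cluster functionals converge locally
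uniformly for every $f$ in \eqref{equ:char}, including those with
$\sup|f|=1/2$. The corresponding step in \cite{PZ24} gives local $L^1$
convergence, for $f$ of bounded variation with $\sup|f|<1/2$. Moreover,
\eqref{equ:rate} bounds the error for each fixed $n$.
\end{remark}

\begin{remark}
The full strength of $\nu(\{0\})=0$ is used only for uniqueness among all
locally bounded functions in Lemma \ref{lem:ric}. Everything else needs only
$\hnu(1)<1$. So the theorem holds for every infinitely divisible
$\nu\ne\delta_0$, provided that $h[f]$ is understood as the unique solution of
\eqref{equ:ric} in $\{h\in C_0:|h|\le1\}$. The limits for which $\rho$ has an
atom at $0$ are studied in \cite{Xu24, Zit26}.
\end{remark}

\appendix

\section{Auxiliary results and the proof of the theorem}
\label{sec:app}

The hypotheses of Theorem \ref{thm:main} are in force throughout. We write
$\xi_n=\eps_n^2H_n$ and $\psi=-\log\hnu$. Then $\psi(0+)=0$ and $\psi(1)>0$,
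and $\psi(\ld)\to\infty$ as $\ld\to\infty$ because $\nu(\{0\})=0$.

\subsection{The mean measures}
Part \ref{ite:rho} of the theorem is the case $\tau=0$ of the first lemma.

\begin{lemma}\label{lem:mean}
There is a probability measure $\rho$ with $\hrho=1/(1+\psi)$, and
$\rho_n^{m_n(\tau)}\tol{w}\rho$ for every $\tau\ge0$.
\end{lemma}

\begin{proof}
Fix $\ld>0$ and put $p_n(\sg)=a_n^{m_n(\sg)}\,\hpi_n^{(0,m_n(\sg)]}(\ld)$ for
$\sg\ge0$. Then $0<p_n(\sg)\le e^{-\sg}$, and
$p_n(\sg)\to e^{-\sg(1+\psi(\ld))}$ by Assumption A. The function $m_n$ equals
$k$ on $((k-1)\eps_n,k\eps_n]$, so \eqref{equ:rho} and dominated convergence
give
\[
\hrho_n^{\,m_n(\tau)}(\ld)
=\eps_n+\frac{1}{p_n(\tau)}\int_{\eps_nm_n(\tau)}^{\infty}p_n(\sg)\,d\sg
\longrightarrow\int_\tau^\infty e^{-(\sg-\tau)(1+\psi(\ld))}\,d\sg
=\frac1{1+\psi(\ld)} .
\]
Now apply \ref{F2}.
\end{proof}

\begin{lemma}\label{lem:unif}
Let $g\in C_0$. Then $g*\kappa\in C_0$ for every measure $\kappa$. If
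$\kappa_n\tol{v}\kappa$, then $\sup_n\kappa_n[0,T]<\infty$ and
$\|g*\kappa_n-g*\kappa\|_T\to0$ for every $T\geq 0$.
\end{lemma}

\begin{proof}
Extend $g$ by $0$ to the negative half-line. The extension is uniformly
continuous on $(-\infty,T]$, with some modulus $\omega$, and
\[
|(g*\kappa)(t)-(g*\kappa)(t')|\le\omega(|t-t'|)\,\kappa[0,T]
\quad\text{for } t,t'\in[0,T].
\]
Since $(g*\kappa)(0)=0$, this proves the first claim. Testing against a
compactly supported continuous function above $1_{[0,T]}$ shows that
$\kappa_n[0,T]$ is bounded, so the functions $g*\kappa_n$ are equicontinuous
on $[0,T]$. They converge pointwise to $g*\kappa$, because $s\mapsto g(t-s)$
is continuous and compactly supported on $\pos$. Hence they converge uniformly
on $[0,T]$.
\end{proof}

\subsection{The convolutional Riccati equation}
The next lemma contains part \ref{ite:ric} of the theorem.

\begin{lemma}\label{lem:ric}
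Let $f\in C_0$ with $|f|\le1/2$. Then \eqref{equ:ric} has exactly one locally
bounded solution $h[f]$. It lies in $B=\{h\in C_0:|h|\le1\}$, and
$h[\theta f]\to h[f]$ locally uniformly as $\theta\uparrow1$.
\end{lemma}

\begin{proof}
Write $\Gamma_f(h)=(f+\tot h^2)*\rho$. For $\ld>0$ and $T\in(0,\infty]$, let
$\|g\|_{\ld,T}=\sup_{t<T}e^{-\ld t}|g(t)|$, so that
$\|g*\rho\|_{\ld,T}\le\hrho(\ld)\|g\|_{\ld,T}$. If $|h_1|,|h_2|\le K$ on
$[0,T)$, it follows that
\begin{equation}\label{equ:lip}
\|\Gamma_{f_1}(h_1)-\Gamma_{f_2}(h_2)\|_{\ld,T}
\le\hrho(\ld)\big(\|f_1-f_2\|_{\ld,T}+K\|h_1-h_2\|_{\ld,T}\big).
\end{equation}
For any $K$, we have $K\hrho(\ld)<1$ when $\ld$ is large. So two locally
bounded solutions agree on every bounded interval.

Now take $K=\ld=1$ and $T=\infty$. The set $B$ is complete under
$\|\cdot\|_{1,\infty}$, and $\Gamma_f$ maps it into itself by Lemma
\ref{lem:unif} and the bound $|f+\tot h^2|\le1$. Since $\hrho(1)<1$, the map
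$\Gamma_f$ is a contraction and has a unique fixed point in $B$. Finally,
\eqref{equ:lip} gives
$(1-\hrho(1))\,\|h[\theta f]-h[f]\|_{1,\infty}\le1-\theta$ for
$\theta\in(0,1)$.
\end{proof}

\subsection{The recursion for Hawkes clusters}
Let $\tH^m_n$ be a cluster with parameters $a_n$ and
$(\pi_n^{m+1},\pi_n^{m+2},\dots)$. For a function $f$ with $|f|\le1/2$, set
\[
u^m_n(t)=\frac1{\eps_n}\,
\E\Big[e^{\eps_n^2(f*\tH^m_n)(t)}-1\Big]
\qquad\text{and}\qquad
\Phi_n(z)=\frac{e^{\eps_nz}-1}{\eps_n}.
\]
Both the a priori bound below and the stability of the recursion come from
the inequality
\begin{equation}\label{equ:basic}
e^{\eps_n+\eps_n^2/2}\le 1/a_n,
\end{equation}
which follows from the power series of $-\log(1-\eps_n)$. In the next two
proofs $n$ is fixed, and we omit it from the notation.

\begin{lemma}\label{lem:rec}
If $|f|\le1/2$, then $|u^m_n|\le1/a_n$ for all $m\ge0$, and
\begin{align}
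u^m_n&=\Phi_n\big(\eps_nf+a_n\,u^{m+1}_n*\pi^{m+1}_n\big),\label{equ:rec}\\
\E\big[e^{f*\xi_n}\big]&=\exp\big(u^0_n*(\eps_n\mu_n)\big).\label{equ:imm}
\end{align}
\end{lemma}

\begin{proof}
Let $N$ be the number of points of a cluster, and $N_k$ the number of those in
generations $0,\dots,k-1$. Their laws do not depend on $m$. Put
$l_k=\E[e^{\eps^2N_k/2}]$, so that $l_0=1$. If $l_k\le1/a$, then \ref{F1},
applied to the children of the progenitor, and \eqref{equ:basic} give
\[
l_{k+1}=e^{\eps^2/2+a(l_k-1)}\le e^{\eps^2/2+\eps}\le1/a .
\]
By induction and monotone convergence, $\E[e^{\eps^2N/2}]\le1/a$. Since
$|e^z-1|\le e^{|z|}-1$, we get $|u^m|\le(1/a-1)/\eps=1/a$.

Fix $t$. The progenitor of $\tH^m$ contributes the factor $e^{\eps^2f(t)}$ to
$e^{\eps^2(f*\tH^m)(t)}$. A child born at time $s$, together with its
descendants, contributes an independent factor. This factor has mean
$1+\eps u^{m+1}(t-s)$ if $s\le t$, and it equals $1$ otherwise. By \ref{F1},
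\[
1+\eps u^m(t)=\exp\big(\eps^2f(t)+\eps a\,(u^{m+1}*\pi^{m+1})(t)\big),
\]
which is \eqref{equ:rec}. Applying \ref{F1} in the same way to the immigrants
in $[0,t]$ gives \eqref{equ:imm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with the main estimate. It holds for each fixed $n$ and requires no
regularity of $f$ or $h$.

\begin{proposition}\label{pro:key}
Let $|f|\le1/2$ and $|h|\le1$, and set $g^m_n=(f+\tot h^2)*\rho^m_n$. For all
$T\ge0$ and $M\in\N$,
\begin{equation}\label{equ:key}
\|u^0_n-g^0_n\|_T\le\frac2{a_n}\,\pi_n^{(0,M]}[0,T]
+\sum_{m=0}^{M-1}\big(\eps_n\|g^m_n-h\|_T+\eps_n^2\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $|g^m|\le1$ for all $m$. Fix $m$ and consider the functions
\[
x=\eps f+a\,g^{m+1}*\pi^{m+1}
\qquad\text{and}\qquad
y=\eps f+a\,u^{m+1}*\pi^{m+1}.
\]
Then $|x|\le\eps/2+a\le1$. By Lemma \ref{lem:rec}, $|y|\le1+\eps/2$ and
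$u^m=\Phi(y)$. By \eqref{equ:rho},
$\rho^m=\eps\delta_0+a\,\rho^{m+1}*\pi^{m+1}$, and therefore
\begin{equation}\label{equ:gx}
g^m=x+\tot\eps h^2 .
\end{equation}

\emph{Stability.} For $z\le1+\eps/2$, \eqref{equ:basic} gives
$0<\Phi'(z)=e^{\eps z}\le1/a$. Hence
\begin{equation}\label{equ:stab}
|u^m-\Phi(x)|\le\tfrac1a|y-x|\le|u^{m+1}-g^{m+1}|*\pi^{m+1}.
\end{equation}

\emph{Consistency.} Since $|x|\le1$, Taylor's formula gives
$\Phi(x)=x+\tot\eps x^2+r$ with $|r|\le\tfrac e6\eps^2\le\tot\eps^2$. Using
\eqref{equ:gx}, then $|x+h|\le2$, and then \eqref{equ:gx} again, we obtain
\begin{equation}\label{equ:cons}
|\Phi(x)-g^m|=\big|\tot\eps(x^2-h^2)+r\big|
\le\eps|x-h|+\tot\eps^2\le\eps|g^m-h|+\eps^2 .
\end{equation}

Add \eqref{equ:stab} and \eqref{equ:cons}, and convolve with the probability
measure $\pi^{(0,m]}$. On $[0,T]$, this yields
\[
|u^m-g^m|*\pi^{(0,m]}\le|u^{m+1}-g^{m+1}|*\pi^{(0,m+1]}
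+\eps\|g^m-h\|_T+\eps^2 .
\]
The sum over $m=0,\dots,M-1$ telescopes, and \eqref{equ:key} follows because
$|u^M-g^M|\le2/a$.
\end{proof}

\begin{proposition}\label{pro:conv}
If $f\in C_0$ and $|f|\le1/2$, then $\|u^0_n-h[f]\|_T\to0$ for every $T\ge0$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{pro:key} with $h=h[f]$. For $\sg\ge0$, let
\[
\Delta_n(\sg)=\big\|g_n^{m_n(\sg)}-h\big\|_T
=\big\|(f+\tot h^2)*\rho_n^{m_n(\sg)}-(f+\tot h^2)*\rho\big\|_T .
\]
Then $\Delta_n\le2$. Since $f+\tot h^2\in C_0$, Lemmas \ref{lem:mean} and
\ref{lem:unif} show that $\Delta_n(\sg)\to0$ for every $\sg\ge0$.

Fix $\tau>0$ and take $M=m_n(\tau)$, so that $(M-1)\eps_n<\tau$. The term
$m=0$ of the sum in \eqref{equ:key} is at most $3\eps_n$, and the other terms
add up to $\int_0^{(M-1)\eps_n}(\Delta_n(\sg)+\eps_n)\,d\sg$. Also,
$\kappa[0,T]\le e^T\hat\kappa(1)$ for any measure $\kappa$. Consequently,
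\begin{equation}\label{equ:rate}
\|u^0_n-h\|_T\le\Delta_n(0)+\int_0^\tau\Delta_n(\sg)\,d\sg+(\tau+3)\eps_n
+\frac{2e^T}{a_n}\,\hpi_n^{(0,m_n(\tau)]}(1).
\end{equation}
By bounded convergence and Assumption A, the right-hand side tends to
$2e^{T-\tau\psi(1)}$ as $n\to\infty$. Since $\psi(1)>0$, it remains to let
$\tau\to\infty$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Only part \ref{ite:conv} is left. Fix $t\ge0$ and $f\in C_0$ with
$|f|\le1/2$, and write $h=h[f]$. By Proposition \ref{pro:conv} and Lemma
\ref{lem:unif},
\[
\|u^0_n*(\eps_n\mu_n)-h*\mu\|_t
\le\|u^0_n-h\|_t\;\eps_n\mu_n[0,t]+\|h*(\eps_n\mu_n)-h*\mu\|_t\to0 .
\]
In view of \eqref{equ:imm}, this gives
\begin{equation}\label{equ:mgf}
\E\big[e^{(f*\xi_n)(t)}\big]\to e^{(h[f]*\mu)(t)} .
\end{equation}
Lemma \ref{lem:rec}, applied to the constant function $1/2$, also gives
\begin{equation}\label{equ:expmom}
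\sup_n\E\big[e^{\xi_n[0,t]/2}\big]
\le\sup_n e^{\eps_n\mu_n[0,t]/a_n}<\infty .
\end{equation}
As $t$ is arbitrary, \ref{F3} shows that every subsequence of $\{\xi_n\}$ has
a further subsequence that converges in distribution. Let $\xi$ be the limit
of one of them.

We show that $\xi$ satisfies \eqref{equ:char}. The map
$\kappa\mapsto(f*\kappa)(t)$ is vaguely continuous, so $(f*\xi_n)(t)$
converges in distribution to $(f*\xi)(t)$ along the subsequence. For
$\theta\in(0,1)$, the variables $e^{\theta(f*\xi_n)(t)}$ are bounded in
$L^{1/\theta}$ by \eqref{equ:expmom}, and hence uniformly integrable. Thus
\eqref{equ:mgf}, applied to $\theta f$, yields
\[
\E\big[e^{\theta(f*\xi)(t)}\big]=e^{(h[\theta f]*\mu)(t)} .
\]
Let $\theta\uparrow1$. On the left we use monotone convergence on the event
$\{(f*\xi)(t)>0\}$ and bounded convergence on its complement. On the right we
use Lemma \ref{lem:ric}. The result is \eqref{equ:char}.

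Finally, \eqref{equ:char} determines the law of a random measure $\xi$. Let
$\varphi\ge0$ be continuous with support in $[0,t)$. For all small $c>0$, the
function $f(s)=-c\,\varphi((t-s)^+)$ belongs to $C_0$, satisfies $|f|\le1/2$,
and has $(f*\xi)(t)=-c\int\varphi\,d\xi$. So \eqref{equ:char} prescribes the
Laplace transform of $\int\varphi\,d\xi$ on an interval and, by analyticity,
on all of $(0,\infty)$. By \ref{F3}, it prescribes the law of $\xi$. All
subsequential limits therefore have the same law, and $\xi_n\Rightarrow\xi$.
\end{proof}

\end{document}
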